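\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\alt}{\mathrm{alt}}
\newcommand{\dalt}{\mathrm{dalt}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title[A short proof of the Abe--Kishimoto theorem]
{A short proof of the Abe--Kishimoto theorem\\ on closed 3-braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Abe and Kishimoto for the alternation numbers
and the dealternating numbers of a family of positive 3-braid knots.
One Markov stabilization gives the upper bound.
For the lower bound, reversing one component of a simple link takes the place of
the signature formula for closed 3-braids.
We also recover their upper bound for an arbitrary closed 3-braid.
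\end{abstract}

\maketitle

\section{Introduction}
All links in this paper are oriented links in $S^3$.
The \textit{dealternating number} $\dalt(L)$ of a link $L$ is the least $k$ for which some diagram of $L$
becomes an alternating diagram after $k$ crossing changes~\cite{adams}.
Kawauchi's \textit{alternation number} $\alt(L)$ is the least number of crossing changes
which take $L$ to an alternating link~\cite{kawauchi}. Hence $\alt(L)\le \dalt(L)$.
We write $\widehat{\beta}$ for the closure of a braid $\beta$, and $\Delta$ for the $3$-braid $\sigma_1\sigma_2\sigma_1$.

Abe and Kishimoto~\cite{AK} bounded the dealternating number of every closed $3$-braid from above,
and found the following exact formula.
\vspace{2mm}\\
{\bf Theorem~\ref{thm:main}.~}
Let $n\ge 0$, $r\ge 1$ and $p_i,q_i\ge 2$ for $i=1,\dots,r$. If the closure of
\[
\beta=\Delta^{2n}\prod_{i=1}^{r}\sigma_1^{p_i}\sigma_2^{q_i}
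\]
is a knot, then $\alt(\widehat{\beta})=\dalt(\widehat{\beta})=n+r-1$.
\vspace{2mm}

They obtained the upper bound by deforming diagrams.
For the lower bound they used Abe's inequality~\cite{abe}, which involves the Rasmussen invariant and the signature,
and they evaluated the signature by rewriting $\beta$ and applying Erle's formula for closed $3$-braids~\cite{erle}.
Tru\"ol~\cite{truol} later determined both numbers for all positive $3$-braid knots.
Her lower bound uses the upsilon invariant of knot Floer homology,
which she computed through cobordisms to torus knots and their connected sums.

In this paper, we prove Theorem~\ref{thm:main} from two observations.
First, after one stabilization, the relation $\sigma_3\sigma_2^q\sigma_3^{-1}=\sigma_2^{-1}\sigma_3^q\sigma_2$
displays the required diagram as a closed $4$-braid.
Second, deleting letters from a conjugate of $\beta$ leaves $(\sigma_2\sigma_1^2\sigma_2)^{n+r}$,
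and the closure of this braid, with one component reversed, is one band move away from a trivial link.
The resulting estimate of the signature is enough for Abe's inequality.
So the proof uses no normal form, no Seifert or Goeritz matrix, and no signature formula for $3$-braids or torus links.
The only signature whose value it needs is that of a trivial link.

The extra strand also gives the upper bound of \cite[Theorem~2.5]{AK} for all closed $3$-braids,
with three cases in place of fourteen (Theorem~\ref{thm:upper}).
As an application of Theorem~\ref{thm:main}, we obtain one more result of \cite{AK}.
\vspace{2mm}\\
{\bf Theorem~\ref{thm:index}.~}
Given $d\ge 0$ and $N\ge 3$, infinitely many positive knots $K$ of braid index $N$ satisfy $\alt(K)=\dalt(K)=d$.
\vspace{2mm}

We keep from \cite{AK} the use of Abe's inequality, and the count of syllables by means of the identity~\eqref{eq:twist} below.
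Estimating an invariant of a positive braid by deleting letters or cutting bands is a familiar method
(see \cite{baader}, \cite{BFLZ}, \cite{truol}).
Our contribution is the choice of the link to compare with, the reversal of its component,
and the algebraic treatment of the upper bounds.

The sections are arranged as follows.
Section~\ref{sec:upper} contains the upper bounds.
In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main};
from Section~\ref{sec:upper}, this proof needs only \eqref{eq:twist} and Lemma~\ref{lem:strand}~(1).
In Section~\ref{sec:index}, we deduce Theorem~\ref{thm:index}.

\section{Upper bounds for the dealternating number by a fourth strand}\label{sec:upper}

In this section, we bound the dealternating number of a closed $3$-braid by drawing it on four strands.
We abbreviate the generators of the braid groups $B_3\subset B_4$ as $a=\sigma_1$, $b=\sigma_2$, $c=\sigma_3$, so that
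\[
aba=bab,\qquad bcb=cbc,\qquad ac=ca.
\]
Conjugation by $\Delta=aba$ exchanges $a$ and $b$, and $\Delta^2$ is central in $B_3$.
Set $\gamma=ba^2b$. Since $\Delta^2=a\gamma a$, we have
\begin{equation}\label{eq:twist}
a\gamma=\gamma a,\qquad \Delta^{2n}=a^{2n}\gamma^n .
\end{equation}

A \textit{positive word} is a word in the letters $a$ and $b$.
Its \textit{$b$-syllables} are its maximal blocks of consecutive $b$'s.
For example, $\gamma^nb^q$ has $n+1$ of them if $n,q\ge0$ are not both zero.
We call the letters $a,b^{-1},c$ \textit{good} and their inverses \textit{bad}.
A word in good letters closes to an alternating diagram.
Therefore the closure of a word with $k$ bad letters has dealternating number at most $k$.

\begin{lemma}\label{lem:strand}
Let $u$ be a positive word with $k\ge 1$ $b$-syllables. Then the following hold.
\begin{enumerate}
\item $\dalt(\widehat{u})\le k-1$.
\item $\dalt(\widehat{uw})\le k$ for every word $w$ in the letters $a$ and $b^{-1}$.
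\item $\dalt(\widehat{ub^{-1}})\le k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u^*$ be the word obtained from $u$ by replacing each $b$-syllable $b^q$ with $b^{-1}c^qb$.
It has exactly $k$ bad letters. Since $cac^{-1}=a$ and $cbc^{-1}=b^{-1}cb$, we have
\[
u^*=cuc^{-1}\quad\text{in } B_4 .
\]
Inserting one letter $c^{\pm1}$ anywhere in a $3$-braid word is a Markov stabilization up to conjugation,
so it does not change the closure.

(1) After moving any final $a$'s to the front, we may suppose that $u$ ends with $b$.
Insert $c^{-1}$ into $u\,bb^{-1}$ to get
\[
u\,bc^{-1}b^{-1}=u\,c^{-1}b^{-1}c=c^{-1}(u^*b^{-1})\,c .
\]
In $u^*b^{-1}$ the last bad letter of $u^*$ cancels, and $k-1$ bad letters remain.

(2) Insert $c$ in front of $uw$. We get $cuw=u^*cw$, which has $k$ bad letters.

(3) We may forget orientations, since $\dalt$ does not depend on them.
For $i=2,3$, let $e_i$ be the tangle obtained from $\sigma_i$ by smoothing its crossing into a cap and a cup.
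Then $e_3$ commutes with $a$, and we have the usual relations (cf.~\cite{BW})
\[
ce_3=e_3,\qquad e_3b^{-1}c^{-1}=e_3e_2,\qquad cbe_3=e_2e_3,
\]
each of which is a single Reidemeister move.
The closure of $ub^{-1}$ is planar isotopic to that of the $4$-strand tangle $ue_3b^{-1}$.
Conjugating this tangle by $c$ gives
\[
cue_3b^{-1}c^{-1}=u^*ce_3b^{-1}c^{-1}=u^*e_3e_2 .
\]
The word $u^*$ ends with $cba^j$ for some $j\ge0$, and $cba^je_3=e_2e_3a^j$.
This substitution removes one bad letter. Change the other $k-1$ bad letters to good ones.
The resulting diagram comes from an alternating closed braid diagram by smoothing crossings.
It is alternating, because a smoothing joins each over-end at a crossing to an under-end.
\end{proof}

\begin{remark}
Part (1) is the statement of \cite[Lemma~2.2]{AK}, and part (2) is a case of \cite[Lemma~2.1]{AK}.
Both are proved there by pictures of Reidemeister moves.
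The stabilization replaces the pictures by equalities in $B_4$; we claim no novelty for the underlying isotopies.
\end{remark}

The general bound is stated in terms of Murasugi's list of conjugacy classes.

\begin{lemma}[{\cite[Proposition~2.1]{mur-braid}}]\label{lem:list}
Up to conjugation, each $3$-braid has one of the forms
\begin{gather*}
\Omega_0:\ \Delta^{2n},\qquad \Omega_1:\ \Delta^{2n}ab,\qquad
\Omega_2:\ \Delta^{2n}(ab)^2,\qquad \Omega_3:\ \Delta^{2n+1},\\
\Omega_4:\ \Delta^{2n}a^{-p},\qquad \Omega_5:\ \Delta^{2n}b^{q},\qquad
\Omega_6:\ \Delta^{2n}\prod_{i=1}^{r}a^{-p_i}b^{q_i},
\end{gather*}
where $n\in\mathbb{Z}$ and $p,q,r,p_i,q_i\ge1$.
\end{lemma}

\begin{theorem}[{\cite[Theorem~2.5]{AK}}]\label{thm:upper}
If $\beta$ has one of the forms in Lemma~\ref{lem:list}, then
\[
\dalt(\widehat{\beta})\le |n| .
\]
Moreover, $\dalt(\widehat{\beta})\le |n|-1$ in each of the following situations.
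\begin{enumerate}
\item[(i)] $\beta\in\Omega_1\cup\Omega_2\cup\Omega_3$ and $n<0$.
\item[(ii)] $\beta\in\Omega_4$, $n>0$ and $p\in\{2n-1,\,2n,\,2n+1\}$.
\item[(iii)] $\beta\in\Omega_5$, $n<0$ and $q\in\{2|n|-1,\,2|n|,\,2|n|+1\}$.
\end{enumerate}
\end{theorem}

The arXiv version of \cite{AK} allows $n=0$ in (ii) and (iii), where the bound would be negative,
and prints the last condition of (iii) with $p$ and $n$ for $q$ and $|n|$. We have corrected these misprints.

\begin{proof}
The number $\dalt(\widehat{\beta})$ is unchanged if we exchange $a$ and $b$,
take the mirror image (invert each letter), or replace $\beta$ by $\beta^{-1}$.

\smallskip\noindent
{\bf Case 1:} $\beta\in\Omega_1\cup\Omega_2\cup\Omega_3$.
Each of $ab$, $(ab)^2=a^2ba$ and $\Delta$ has the form $a^iba^j$ with $i,j\ge0$.
If $n\ge0$, then $\beta=a^{2n+i}\gamma^nba^j$ by \eqref{eq:twist}.
This word has $n+1$ $b$-syllables, so Lemma~\ref{lem:strand}~(1) gives the bound $n$.
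If $n<0$, then, as $\Delta^2=(ab)^3$, the braid $\beta^{-1}$ lies in $\Omega_1\cup\Omega_2\cup\Omega_3$
with $|n|-1$ in place of $n$. This proves (i).

\smallskip\noindent
{\bf Case 2:} $\beta\in\Omega_0\cup\Omega_4\cup\Omega_5\cup\Omega_6$.
Exchange $a$ and $b$ if $n\ge0$, and take the mirror image if $n<0$.
We obtain $\Delta^{2m}w$, where $m=|n|$ and $w$ is a word in $a$ and $b^{-1}$.
For $m=0$ all letters are good, so let $m\ge1$.
If $w=a^j$, apply Lemma~\ref{lem:strand}~(1) to $a^{2m+j}\gamma^m$, which has $m+1$ $b$-syllables.
Otherwise, permute $w$ cyclically so that $w=b^{-1}w'$. Then
\[
\Delta^{2m}w=(a^{2m}\gamma^{m-1}ba^2)\,w' .
\]
The word in parentheses has $m$ $b$-syllables, and Lemma~\ref{lem:strand}~(2) applies.
Either way the bound is $m$.

\smallskip\noindent
{\bf Case 3:} $\beta$ is as in (ii) or (iii).
Exchanging $a$ and $b$ in \eqref{eq:twist} gives $\Delta^{2m}=ub^{2m}$,
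where $u=(ab^2a)^m$ has $m$ $b$-syllables.
So the reduction in Case 2 turns $\beta$ into $u$, $ub^{-1}$ or $ub$.
For the first two, Lemma~\ref{lem:strand}~(1) and (3) give the bound $m-1$.
For the third, write $u=ava$, where $v$ begins and ends with $b$.
Then $ub$ is conjugate to $v\,aba=v\,bab$, and hence to $bvba$.
This word has $m$ $b$-syllables, so Lemma~\ref{lem:strand}~(1) again gives $m-1$.
\end{proof}

\section{The two numbers for a family of positive $3$-braid knots}\label{sec:main}

In this section, we prove the exact formula.

\begin{theorem}[{\cite[Theorem~3.1]{AK}}]\label{thm:main}
Let $n\ge 0$, $r\ge 1$ and $p_i,q_i\ge 2$ for $i=1,\dots,r$. If the closure of
\[
\beta=\Delta^{2n}\prod_{i=1}^{r}a^{p_i}b^{q_i}
\]
is a knot, then
\[
\alt(\widehat{\beta})=\dalt(\widehat{\beta})=n+r-1 .
\]
\end{theorem}

We use the signature $\sigma$ and the Rasmussen invariant $s$, both normalized to equal $2$ on the positive trefoil.
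Trivial links have signature zero.
A \textit{band move} is a surgery along a band which respects the orientation of the link;
deleting a letter from a braid word is a band move on the closure.
Two classical properties of the signature are due to Murasugi.

\begin{lemma}[\cite{mur-num}, \cite{mur-sig}]\label{lem:murasugi}
Let $L$ and $L'$ be links.
\begin{enumerate}
\item If $L'$ results from $L$ by a band move, then $|\sigma(L)-\sigma(L')|\le1$.
\item If $L'$ results from $L$ by reversing a component $Y$, then
$\sigma(L)=\sigma(L')+2\,\lk(Y,L\setminus Y)$, the linking number being taken in $L$.
\end{enumerate}
\end{lemma}

Rasmussen established the following properties of $s$.

\begin{lemma}[\cite{ras}]\label{lem:rasmussen}
Let $K$ be a knot.
\begin{enumerate}
\item If $K$ is the closure of a positive braid word of length $\ell$ on $N$ strands, then $s(K)=\ell-N+1$.
\item If $K$ is alternating, then $s(K)=\sigma(K)$.
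\item Changing a positive crossing of $K$ to a negative one lowers $s$ by $0$ or $2$.
\end{enumerate}
\end{lemma}

It is classical that (3) also holds for $\sigma$ (see \cite{kawauchi-book}).
Thus a crossing change alters $s-\sigma$ by at most $2$, and (2) yields Abe's inequality~\cite{abe}
\begin{equation}\label{eq:abe}
s(K)-\sigma(K)\le 2\,\alt(K).
\end{equation}

The next lemma is all that we need to know about signatures of $3$-braids.

\begin{lemma}\label{lem:signature}
Let $u$ be a positive word of length $\ell$ from which $\gamma^m$ can be obtained by deleting letters. Then
\[
\sigma(\widehat{u})\le \ell-2m+1 .
\]
\end{lemma}

\begin{proof}
In the pure braid $\gamma=\sigma_2\sigma_1^2\sigma_2$, the third strand travels once around the first two,
which stay straight and parallel.
So the closure $L$ of $\gamma^m$ consists of the two boundary circles $Y,Y'$ of a flat annulus $A$
and an unknot $X$ disjoint from $A$, with $\lk(Y,Y')=0$ and $\lk(Y,X)=m$.

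Let $L'$ be $L$ with $Y$ reversed. Then $L'$ is the union of $X$ and the oriented boundary of $A$.
Cutting $A$ along an arc from $Y$ to $Y'$ is therefore a band move on $L'$.
It leaves $X$ and the boundary of a disc disjoint from $X$, which form a trivial link.
By Lemma~\ref{lem:murasugi},
\[
\sigma(L)=\sigma(L')+2m\le 1+2m .
\]
Finally, $\ell-4m$ band moves take $\widehat{u}$ to $L$, so $\sigma(\widehat{u})\le(\ell-4m)+(1+2m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $K=\widehat{\beta}$, $m=n+r$ and $\ell=6n+\sum_{i=1}^r(p_i+q_i)$. By \eqref{eq:twist},
\[
\beta=a^{2n+p_1}\gamma^nb^{q_1}\prod_{i=2}^{r}a^{p_i}b^{q_i}
\qquad\text{and}\qquad
b\beta b^{-1}=a^{2n}\gamma^n\prod_{i=1}^{r}\bigl(ba^{p_i}b^{q_i-1}\bigr).
\]
Both right-hand sides are positive words of length $\ell$ with closure $K$.

The first word has $m$ $b$-syllables. Hence $\dalt(K)\le m-1$ by Lemma~\ref{lem:strand}~(1).

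In the second word, each factor $ba^{p_i}b^{q_i-1}$ reduces to $\gamma$ by deleting letters, because $p_i,q_i\ge2$.
So the whole word reduces to $\gamma^m$.
By \eqref{eq:abe} and Lemmas~\ref{lem:rasmussen}~(1) and~\ref{lem:signature},
\begin{equation}\label{eq:gap}
2\,\alt(K)\ge s(K)-\sigma(K)\ge(\ell-2)-(\ell-2m+1)=2m-3 .
\end{equation}
As $\alt(K)$ is an integer, we conclude that $m-1\le\alt(K)\le\dalt(K)\le m-1$.
\end{proof}

\begin{remark}
The same proof applies to odd powers of $\Delta$.
Let $n\ge0$, $r\ge1$ and $v=a^{p_1}b^{q_1}\cdots b^{q_{r-1}}a^{p_r}$ with all exponents at least $2$,
and suppose that $\beta=\Delta^{2n+1}v$ closes to a knot.
Then $\beta=a^{2n+1}\gamma^nbav$ has $n+r$ $b$-syllables,
and $b^{-1}\beta b=a^{2n+1}\gamma^n\,bvb$ reduces to $\gamma^{n+r}$ by deleting letters.
Hence $\alt(\widehat\beta)=\dalt(\widehat\beta)=n+r-1$, which was first proved by Tru\"ol~\cite{truol}.
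\end{remark}

\section{On positive knots with a given braid index}\label{sec:index}

In this section, we realize all values of the two numbers in each braid index $N\ge3$.
Abe and Kishimoto built their examples by adding twists at a crossing. Connected sums suffice for their statement.

\begin{theorem}[{\cite[Theorem~4.1]{AK}}]\label{thm:index}
Given $d\ge 0$ and $N\ge 3$, infinitely many positive knots $K$ of braid index $N$ satisfy $\alt(K)=\dalt(K)=d$.
\end{theorem}

Let $h(K)$ be half the difference between the highest and the lowest degree in $v$ of the HOMFLY polynomial $P_K(v,z)$.
Like $s$ and $\sigma$, it is additive under connected sum.
We quote the Morton--Franks--Williams inequality, with the case of equality found by Franks and Williams.

\begin{lemma}[\cite{FW}, \cite{morton}]\label{lem:MFW}
If a knot $K$ is the closure of an $N$-braid, then $h(K)\le N-1$.
Equality holds if the braid is the product of a positive full twist and a positive braid.
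\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
For odd $q\ge3$, let $J$ be the closure of $\Delta^{2d}a^3b^q$, which is a knot.
Let $K$ be the connected sum of $J$ and $N-3$ positive trefoils. It is a closed positive $N$-braid.
By Lemma~\ref{lem:MFW}, we have $h=1$ for each nontrivial positive $(2,k)$-torus knot.
We also have $h(J)=2$: if $d\ge1$ the lemma applies to $J$, and if $d=0$ then $J$ is a sum of two such torus knots.
Thus $h(K)=N-1$, and the braid index of $K$ is $N$.

Summing with a trefoil does not increase $\dalt$, since the sum of two alternating diagrams can be drawn alternating.
So $\dalt(K)\le\dalt(J)=d$.
By \eqref{eq:gap} with $m=d+1$, we have $s(K)-\sigma(K)=s(J)-\sigma(J)\ge2d-1$, and \eqref{eq:abe} gives $\alt(K)\ge d$.
Different values of $q$ give different knots, because $s(K)=6d+q+2N-5$.
\end{proof}

\end{document}
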